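\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RQ}{\mathsf{R}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}

\title{Randomized Query Complexity of Monotone Properties\\ of Unbalanced Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the randomized Aanderaa--Karp--Rosenberg problem for bipartite graphs with sides of sizes $n\ge m$. We prove that every nontrivial monotone property of such graphs requires $\Omega(n\sqrt m)$ randomized adjacency queries, even with two-sided error. In particular, the complexity is $\Omega(N^{3/4})$ in terms of the input size $N=nm$, whatever the ratio between the sides.

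The previous bounds were $\Omega(\max\{n,m\sqrt n\})$, due to Sun and Wang, and $\Omega((nm)^{2/3})$, due to O'Donnell, Saks, Schramm and Servedio. Neither exceeds the elementary bound $\Omega(n)$ when $m\le\sqrt n$. Our bound improves on both whenever $m$ is unbounded and $m=o(n)$. The conjectured bound $\Omega(nm)$ remains open.

The proof rests on an exchange lemma: if a property has short certificates, then moving a vertex between two large classes of twins does not change its value, provided that the classes on the other side are not too small. This lets us place one large class of vertices early in a chain of restrictions, and charge almost every later step of the chain to that class.
\end{abstract}

\section{Introduction}

A \emph{bipartite graph property} is a Boolean function of an $n\times m$ zero-one matrix that is invariant under permutations of the rows and of the columns. It is \emph{monotone} if changing a zero to a one never turns an accepted matrix into a rejected one, and \emph{nontrivial} if it is not constant. Examples include being connected and having a matching of a given size. Since a matrix is also the incidence matrix of a set system, the definition covers properties such as having a set cover of a given size. In such examples the two sides may have very different sizes. We assume throughout that $n\ge m$.

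The deterministic complexity of these properties is known exactly: Yao~\cite{Yao88} showed that each of them requires all $nm$ entries to be read in the worst case. A conjecture attributed to Yao and Karp~\cite{Yao77,SW86} says that randomization saves at most a constant factor for monotone graph properties. Its bipartite form asks for a lower bound of $\Omega(nm)$.

For sides of equal size, Sun and Wang~\cite{SunWang} recently proved a lower bound of $\Omega(n^{3/2})$, which is the $3/4$ power of the input size. For unequal sides their bound is $\Omega(\max\{n,m\sqrt n\})$. This deteriorates quickly as $m$ decreases. For $m\le \sqrt n$, it does not exclude an algorithm that reads a constant number of entries per row. We therefore ask: \emph{does the exponent $3/4$ hold for matrices of every shape, and must the number of queries per row grow with $m$ regardless of $n$?} In this paper we answer both questions positively.

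\mypar{Query model.}
An algorithm adaptively queries entries of the matrix. We write $\RQ(f)$ for the least worst-case number of queries of a randomized algorithm that computes $f$ with error at most $1/3$ on every input. A zero-error algorithm can be stopped after three times its expected cost. Hence our lower bound also holds, up to a constant factor, for the expected cost of zero-error algorithms.

\subsection{Overview of our results}

Our main result is the following theorem. Table~\ref{t:results} compares it with earlier bounds.

\begin{theorem}\label{thm:main}
For all $n\ge m\ge1$, every nontrivial monotone property $f$ of $n\times m$ bipartite graphs satisfies $\RQ(f)\ge 10^{-8}\,n\sqrt m$.
\end{theorem}

Since $n\sqrt m\ge(nm)^{3/4}$, the exponent $3/4$ holds for every shape. For $m=\Theta(n)$ the theorem only recovers the bound of~\cite{SunWang}, and in general it falls short of the conjectured $\Omega(nm)$ by a factor of $\sqrt m$. We have not optimized the constant.

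\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|}
\hline
Lower bound & $m=\log n$ & $m=n^{1/2}$ & $m=n^{3/4}$ & Reference\\
\hline\hline
$\Omega((nm)^{2/3})$ & $o(n)$ & $n$ & $n^{7/6}$ & \cite{OSSS}\\
\hline
$\Omega(\max\{n,m\sqrt n\})$ & $n$ & $n$ & $n^{5/4}$ & \cite{SunWang}\\
\hline
$\Omega(n\sqrt m)$ & $n\sqrt{\log n}$ & $n^{5/4}$ & $n^{11/8}$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Randomized lower bounds that hold for all nontrivial monotone properties of $n\times m$ bipartite graphs with $n\ge m$. The first row is for zero-error algorithms.}
\label{t:results}
\end{table}

\subsection{Related work}

For properties of ordinary graphs on $n$ vertices, Rivest and Vuillemin~\cite{RV} proved a deterministic lower bound of $\Omega(n^2)$. Kahn, Saks and Sturtevant~\cite{KSS} proved that all pairs must be queried when $n$ is a prime power. The first superlinear randomized bound is due to Yao~\cite{Yao91}. It was raised to $\Omega(n^{5/4})$ by King~\cite{King}, to $\Omega(n^{4/3})$ by Hajnal~\cite{Hajnal}, and to $\Omega(n^{4/3}\log^{1/3}n)$ for zero error by Chakrabarti and Khot~\cite{CK}. Gr\"oger~\cite{Groger} obtained $\Omega(n^{3/2})$ for subgraph containment, and Sun and Wang~\cite{SunWang} obtained it for all nontrivial monotone properties. A different line of work analyzes random graphs at the threshold of the property~\cite{FKW,OSSS}. The bound $\Omega(N^{2/3})$ of~\cite{OSSS} applies to every nontrivial monotone function of $N$ variables with a transitive symmetry group.

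The closest work to ours is~\cite{SunWang}, and we use several of its ideas. The chain of restrictions that detaches one rectangle at a time, for either the property or its dual, comes from its Section~6. Our Lemma~\ref{lem:start} adapts the first step of its Lemma~13, and our Lemma~\ref{lem:width} is its Lemma~15 with different parameters. Our Lemma~\ref{lem:swap} uses the swapping argument of its Lemma~6. The exchange lemma is a two-sided form of Gr\"oger's star counting argument, as used in~\cite{SunWang}. The new parts are the use of exchanges to resize classes across different levels of the chain, the anchor block, and the charging argument of Section~\ref{sec:charge}. We prove everything that we use.

\subsection{Overview of the Lower Bound}

\mypar{Two sources of hardness.}
An algorithm must read a constant fraction of the ones of a minimal accepted matrix, and likewise of the zeros of a maximal rejected matrix. So we may assume that all such certificates have far fewer than $n\sqrt m$ cells. We then find a restriction that has a minimal certificate with $\Omega(\sqrt m)$ diagonal blocks of $n/\sqrt m$ rows each. Such a certificate is expensive to locate, since a typical row must be tested against a constant fraction of the blocks.

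\mypar{The difficulty with unequal sides.}
Following~\cite{SunWang}, we detach $\Theta(\sqrt m)$ blocks one after another. Each block has a sign, according to whether it is detached for the property or for its dual. A long run of equal signs gives the desired diagonal certificate. In~\cite{SunWang}, a block that precedes a change of sign is shown to cost many certificate cells. Those cells may all lie in a few rows, however, so the cost obtained is only proportional to the \emph{smaller} side. We need a cost of $\Omega(n)$ per block.

\mypar{The anchor.}
We make the first positive block very large, with $\Omega(n)$ rows and $\Omega(m)$ columns, and call it the anchor. Unless there is a long run, almost every later block has the following feature. If its columns are turned into copies of the anchor's columns, then the final rejected matrix becomes accepted, and half of the anchor's rows are enough for this. A certificate of rejection must therefore contain a zero in those columns for at least half of the anchor's rows. This gives the cost $\Omega(n)$.

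The argument compares matrices whose classes of twins have different sizes, and a general property can depend on these sizes exactly. The exchange lemma shows that a property with short certificates cannot do so for the classes that we resize.

\section{Preliminaries for the Lower Bound}\label{sec:prelim}

We identify a matrix with the set of cells in which it has a one, and write $\overline X$ for the complement of $X$. A \emph{line} is a row or a column. The word \emph{property} always means a monotone bipartite graph property.

\begin{definition}[Minterm, dual and restriction]
A \emph{minterm} of a property $f$ is an inclusion-minimal accepted matrix. The \emph{dual} of $f$ is the property $f^*(X)=1-f(\overline X)$. We also write $f^+=f$ and $f^-=f^*$.

A \emph{restriction} of $f$ is obtained by fixing all cells outside a rectangle $U\times V$, so that the rows of $U$ agree outside $V$ and the columns of $V$ agree outside $U$. We call the fixed values the \emph{background}.
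\end{definition}

A restriction is a property on $U\times V$. Its dual is the restriction of $f^*$ with the complementary background. The next facts are standard, and their proofs are in Appendix~\ref{sec:omitted}. Part (a) is the basis of the packing method of Yao~\cite{Yao91}.

\begin{lemma}\label{lem:basic}
Let $f$ be a property of matrices with $n$ rows.
\begin{enumerate}[(a)]
\item If $f(P)=f^*(Z)=1$, then $P\cap Z\ne\emptyset$.
\item On a minterm $P$, an algorithm for $f$ queries each cell of $P$ with probability at least $1/3$. In particular, $\RQ(f)\ge|P|/3$.
\item If $f$ is nontrivial, then $f$ or $f^*$ has a minterm with more than $n/2$ cells.
\item We have $\RQ(f^*)=\RQ(f)$. If $g$ is a restriction of $f$, then $\RQ(g)\le\RQ(f)$, and every minterm of $g^\sigma$ is contained in a minterm of $f^\sigma$, for $\sigma\in\{+,-\}$.
\end{enumerate}
\end{lemma}

\begin{definition}[Light property]
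A property $f$ is \emph{$K$-light} if every minterm of $f$ and every minterm of $f^*$ has at most $K$ cells.
\end{definition}

Duals and restrictions of a $K$-light property are $K$-light. The following lemma is our main tool for such properties. When counting the copies of a line, we include the line itself.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $g$ be a $K$-light property, and let $X$ and $X'$ differ only in one line $u$. Suppose that $u$ has at least $s$ copies in $X$ and at least $s$ copies in $X'$. Suppose also that, for each line $v$ that crosses $u$ at a cell where $X$ and $X'$ differ, at least $s'$ lines are copies of $v$ in both matrices. If $ss'\ge2K$, then $g(X)=g(X')$.
\end{lemma}

\begin{proof}
Suppose that $g(X)=1$ and $g(X')=0$. Take a minterm $P\subseteq X$ of $g$ and a minterm $Z\subseteq\overline{X'}$ of $g^*$. Permuting the copies of $u$ in $X$ preserves $X$, so we may assume that $P$ has at most $K/s$ cells in $u$. In the same way, we may assume that $Z$ has at most $K/s$ cells in $u$.

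A common cell of $P$ and $Z$ lies in $X\setminus X'$, and hence in $u$. Consider the lines that cross $u$ at a cell of $X\setminus X'$. Group them into classes of lines that are copies of one another in both matrices. Each class has at least $s'\ge2K/s$ lines. We can therefore permute the lines of each class in $P$ so that the cells of $P$ in $u$ avoid those of $Z$. These permutations preserve $X$. The result is a minterm of $g$ that is contained in $X$ and disjoint from $Z$, contradicting Lemma~\ref{lem:basic}(a).
\end{proof}

\section{The Structure of Properties with Short Certificates}\label{sec:structure}

In this section we show that short certificates force a certificate with many diagonal blocks. We fix the parameters
\[
\eps=10^{-5},\qquad K=\eps n\sqrt m,\qquad a=\ceil{n/\sqrt m},\qquad b=\ceil{\sqrt m},\qquad k=\ceil{\sqrt m/1000}.
\]

\begin{definition}[Diagonal matrix]\label{def:diag}
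A matrix is \emph{$(k,a)$-diagonal} if there are disjoint sets $A_1,\dots,A_k$ of $a$ rows each, and disjoint sets of columns $D_1,\dots,D_k$, with the following property. For every $i$, the rows of $A_i$ contain at least one $1$ in total, and all their ones lie in $A_i\times D_i$. There is no condition on the remaining rows.
\end{definition}

\begin{theorem}\label{thm:structure}
Let $f$ be a nontrivial $K$-light property of $n\times m$ matrices, where $n\ge m$. Then $k\ge2$, and some restriction of $f$ or $f^*$ has a $(k,a)$-diagonal minterm.
\end{theorem}

For the rest of the section, $f$ is as in the theorem. Lemma~\ref{lem:basic}(c) gives $K>n/2$, so $\sqrt m>5\cdot10^4$. In particular $k\ge2$, $a\le2n/\sqrt m$ and $b\le2\sqrt m$.

\mypar{High level idea.}
We first set aside half of the rows and half of the columns. We can move further lines into these two reserves without changing the value of $f$. This shows that, in each restriction that we meet, a few full rows force acceptance and a few zero columns force rejection. Next we build the chain of blocks. Finally, we show that either the chain has $k$ consecutive blocks of one sign, which yields the diagonal minterm, or $f^*$ has a minterm with more than $K$ cells.

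\subsection{Resizing Block Matrices}

A \emph{block matrix} is a matrix together with partitions of its rows and of its columns into \emph{parts}, such that the matrix is constant on every product of a row part and a column part. To \emph{move} a line to another part is to replace it by a copy of the lines of that part.

A part is \emph{thick} if it has at least $a$ rows, or at least $b$ columns. It is \emph{big} if it has at least $n/20$ rows, or at least $m/20$ columns. Every big part is thick.

\begin{corollary}\label{cor:move}
Consider a block matrix for $f$, for $f^*$, or for a restriction of one of them. Moving a line from one part to another does not change the value in either of the following cases.
\begin{enumerate}[(i)]
\item The two parts are big before and after the move, and all parts on the other side are thick.
\item The two parts are thick before and after the move, and every part on the other side on which their lines differ is big.
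\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:exchange}. Both $a\cdot m/20$ and $b\cdot n/20$ are at least $n\sqrt m/20\ge2K$.
\end{proof}

\begin{lemma}\label{lem:start}
Both $f$ and $f^*$ reject a matrix whose ones form a $\ceil{n/2}\times\floor{m/2}$ rectangle.
\end{lemma}

\begin{proof}
By duality it suffices to consider $f$. Using Corollary~\ref{cor:move}(ii), move columns of the rectangle to the part of zero columns until its width is $b$. This does not change the value.

Let $Z$ be a minterm of $f^*$. Its $b$ columns with the fewest ones contain at most $Kb/m\le2\eps n$ ones in total. So at least $\ceil{n/2}$ rows have no cell of $Z$ in these columns. Hence some $\ceil{n/2}\times b$ rectangle is disjoint from $Z$, and it is rejected by Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Construction of the Chain of Restrictions}

If $f$ rejects the matrix consisting of $\ceil{n/2}$ full rows, then $f^*$ accepts the matrix consisting of $\floor{n/2}$ full rows. Replacing $f$ by $f^*$ if necessary, we may thus assume that $f$ accepts $\ceil{n/2}$ full rows.

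Partition the rows into $U_0$ and $E$, where $|U_0|=\ceil{n/2}$. Partition the columns into $V_0$ and $F$, where $|V_0|=\ceil{m/2}$. Fix all cells in the rows of $E$ to zero, and all cells of $U_0\times F$ to one. Let $f_0$ be the resulting restriction on $U_0\times V_0$. It accepts the full matrix by our assumption, and it rejects the empty matrix by Lemma~\ref{lem:start}.

We will construct restrictions $f_1,\dots,f_t$, where $t=\floor{\sqrt m/100}$ and $f_j$ is defined on a rectangle $U_j\times V_j$. Step $j$ chooses a \emph{block} $A_j\times D_j\subseteq U_{j-1}\times V_{j-1}$ and a sign $\sigma_j\in\{+,-\}$. It sets $U_j=U_{j-1}\setminus A_j$ and $V_j=V_{j-1}\setminus D_j$, and fixes cells as follows.
\begin{equation}\label{eq:fix}
\begin{array}{c|cc}
\sigma_j=+ & D_j & V_j\\ \hline
A_j & 1 & 0\\
U_j & 0 & \text{free}
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\sigma_j=- & D_j & V_j\\ \hline
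A_j & 0 & 1\\
U_j & 1 & \text{free}
\end{array}
\end{equation}
Let $X_j^+$ and $X_j^-$ be the $n\times m$ matrices that extend the background of $f_j$ by ones and by zeros, respectively. They are block matrices with row parts $E,A_1,\dots,A_j,U_j$ and column parts $F,D_1,\dots,D_j,V_j$.

We call the chain \emph{valid at step $j$} if $f_j$ is nontrivial, all these parts are thick, $|U_j|\ge n/5$ and $|V_j|\ge m/5$. It is valid at step $0$.

\begin{lemma}\label{lem:few}
Suppose that the chain is valid at step $j$. Then $f_j$ accepts every matrix with $a$ full rows, and rejects every matrix with $b$ zero columns. Consequently, $f_j^*$ rejects every matrix with $a$ zero rows.
\end{lemma}

\begin{proof}
The matrix $X_j^+$ is accepted by $f$. Move rows from $U_j$ to $E$ until $\ceil{|U_j|/2}$ remain. By Corollary~\ref{cor:move}(i), the result is accepted. The moved rows are now zero, so restoring their background entries only adds ones. Thus $f_j$ accepts the matrix consisting of $\ceil{|U_j|/2}$ full rows. Since $V_j$ is big, Corollary~\ref{cor:move}(ii), applied to $f_j$, reduces the number of full rows to $a$.

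The matrix $X_j^-$ is rejected by $f$. Move columns from $V_j$ to $F$ until $\ceil{|V_j|/2}$ remain. By Corollary~\ref{cor:move}(i), the result is rejected. The moved columns now have ones in all rows outside $E$, so restoring their background entries only removes ones. Thus $f_j$ rejects the matrix in which $\ceil{|V_j|/2}$ columns are zero and the others are full. Corollary~\ref{cor:move}(ii) reduces the number of zero columns to $b$.

The first two claims follow by monotonicity, and the third by complementing the first.
\end{proof}

\subsubsection{Choosing the Next Block}

Suppose that the chain is valid at step $j-1$, and let $r=|U_{j-1}|$ and $c=|V_{j-1}|$. Write $\Split(h,w)$ for the $r\times c$ matrix whose ones form an $h\times w$ rectangle and the rectangle on the other $r-h$ rows and $c-w$ columns.

If $f_{j-1}$ accepts $\Split(a,\floor{c/2})$, set $\sigma_j=+$. Otherwise set $\sigma_j=-$. In the latter case $f_{j-1}^*$ accepts the complement of that matrix, which is a copy of $\Split(a,\ceil{c/2})$. The size of the block is chosen in one of two ways.
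\begin{itemize}
\item \textbf{Anchor.} If this is the first step with a positive sign, the block has size $\floor{r/2}\times\floor{c/2}$. Both column parts of $\Split(a,\floor{c/2})$ are big, so Corollary~\ref{cor:move}(ii) shows that $f_{j-1}$ accepts $\Split(\floor{r/2},\floor{c/2})$.
\item \textbf{Ordinary block.} In every other step, the block has size $a\times w$. Here $w$ is the least integer $w\ge b$ for which $f_{j-1}^{\sigma_j}$ accepts $\Split(a,w)$. Note that $w\le\ceil{c/2}$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:accept}
f_{j-1}^{\sigma_j}\big((A_j\times D_j)\cup(U_j\times V_j)\big)=1.
\end{equation}
On the other hand, the matrix $A_j\times D_j$ has at least $a$ zero rows and $b$ zero columns, so $f_{j-1}^{\sigma_j}$ rejects it by Lemma~\ref{lem:few}. Hence $f_j$ is nontrivial. It remains to check that we do not run out of rows or columns.

\subsubsection{Bounding the Widths of the Blocks}

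\begin{lemma}\label{lem:width}
Suppose that the chain is valid at steps $0,\dots,i-1$. Among the first $i$ blocks, the ordinary blocks with more than $b$ columns have at most $4\eps m$ columns in total.
\end{lemma}

\begin{proof}
Since $f_i$ is nontrivial, there are a minterm $M^+\subseteq X_i^+$ of $f$ and a minterm $M^-\subseteq\overline{X_i^-}$ of $f^*$. Consider an ordinary block $j\le i$ of width $w>b$. Put $g=f_{j-1}^{\sigma_j}$ and $c=|V_{j-1}|$. Let $P$ be the part of $M^{\sigma_j}$ inside $U_{j-1}\times V_{j-1}$. The rest of $M^{\sigma_j}$ is contained in the background of $g$, so $g(P)=1$. Moreover, $P$ is contained in the matrix $X$ that appears in~\eqref{eq:accept}.

Fix a column $y\in D_j$, and obtain $X'$ from $X$ by moving $y$ to the part $V_j$. By the minimality of $w$, we have $g(X')=0$. The column $y$ has $c-w+1\ge m/10$ copies in $X'$. So $g^*$ has a minterm $Z\subseteq\overline{X'}$ with at most $10K/m\le a/2$ cells in column $y$. Any common cell of $P$ and $Z$ lies in $X\setminus X'=A_j\times\{y\}$. If $P$ had at most $a/2$ cells there, then permuting the rows of $A_j$ would make it disjoint from $Z$, contradicting Lemma~\ref{lem:basic}(a).

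Thus every column of such a block contains more than $a/2$ cells of $M^+$ or of $M^-$. The number of these columns is at most $2K/(a/2)\le4\eps m$.
\end{proof}

For $i\le t$, the ordinary blocks among the first $i$ therefore use at most $ta\le n/50$ rows and at most $tb+4\eps m\le m/40$ columns. The anchor, if present, leaves at least half of the rows and columns that were free before it. Hence
\[
|U_i|\ge n/4-n/50\ge n/5,\qquad |V_i|\ge m/4-m/40\ge m/5.
\]
By induction, the chain is valid at every step up to $t$. The same estimates show that the anchor has at least $n/5$ rows and at least $m/5$ columns.

\subsection{Charging Blocks to the Anchor}\label{sec:charge}

Suppose that the chain has an anchor, and denote it by $A_*\times D_*$. Call an index $j$ \emph{inner} if block $j$ comes after the anchor and some block $l\ge j$ has a negative sign.

\begin{lemma}\label{lem:absorb}
Let $j$ be inner, and obtain $Y_j$ from $X_t^-$ by moving all columns of $D_j$ to the part $D_*$. Then $f(Y_j)=1$.
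\end{lemma}

\begin{proof}
Let $l$ be the least index $l\ge j$ with $\sigma_l=-$. Put $W=V_l\cup D_j$ and $L=\bigcup_{j<i<l}A_i\times D_i$. Define a matrix on $U_{j-1}\times V_{j-1}$ by
\[
H=\begin{cases}
A_l\times W & \text{if } l=j,\\
L\cup(U_l\times D_l)\cup(A_l\times W) & \text{if } l>j.
\end{cases}
\]

\mypar{The restriction $f_{j-1}$ accepts $H$.}
If $l=j$, then $W=V_{j-1}$ and $H$ has $a$ full rows, so Lemma~\ref{lem:few} applies.

Now let $l>j$. By Lemma~\ref{lem:few}, $f_{l-1}$ accepts $A_l\times V_{l-1}$. The blocks $j,\dots,l-1$ are positive, so by~\eqref{eq:fix} this means that $f_{j-1}$ accepts
\[
L\cup(A_j\times D_j)\cup(A_l\times V_{l-1}).
\]
The rows of $U_l$ are zero in this matrix. Split $U_l$ into halves $U'$ and $U''$, both of which are big. Permute the rows of $A_j\cup A_l\cup U_l$ so that $A_j$ goes into $U'$ and $A_l$ goes into $U''$. By monotonicity, $f_{j-1}$ accepts
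\[
L\cup(U'\times D_j)\cup(U''\times V_{l-1}).
\]
The column parts $D_j$ and $V_{l-1}$ now differ only on big row parts. By Corollary~\ref{cor:move}(ii), we can move columns between them until their sizes are $|D_l|$ and $|W|$, respectively. Both parts stay thick throughout. After permuting the columns of $D_j\cup V_{l-1}=D_l\cup W$, we see that $f_{j-1}$ accepts
\[
L\cup(U'\times D_l)\cup(U''\times W).
\]
Here the row part $U''$ and the part $A_j\cup A_l$ of zero rows differ only on the big part $W$. Using Corollary~\ref{cor:move}(ii) again, move rows from $U''$ to the zero part until $a$ remain. Then permute the rows of $U''\cup A_j\cup A_l$ so that these $a$ rows become $A_l$. The resulting accepted matrix is contained in $H$.

\mypar{Passing from $H$ to $Y_j$.}
Extend $H$ by the background of $f_{j-1}$. This gives a block matrix accepted by $f$. Its row parts are $E,A_1,\dots,A_l,U_l$, which are all thick. Both $W$ and $D_*$ are column parts. Move the columns of $D_j$ from $W$ to $D_*$. Since $V_l$ and $D_*$ are big, Corollary~\ref{cor:move}(i) shows that the resulting matrix $H'$ is accepted.

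The matrices $H'$ and $Y_j$ agree outside $U_{j-1}\times V_j$. Inside this rectangle, $Y_j$ agrees with $X_t^-$, and every one of $H'$ lies in $L$, in $U_l\times D_l$, or in $A_l\times V_l$. By~\eqref{eq:fix}, all these cells are ones of $X_t^-$. Therefore $H'\subseteq Y_j$, and $f(Y_j)=1$.
\end{proof}

\begin{lemma}\label{lem:charge}
There are at most $10\eps\sqrt m$ inner indices.
\end{lemma}

\begin{proof}
Since $f(X_t^-)=0$, there is a minterm $Z\subseteq\overline{X_t^-}$ of $f^*$. Let $j$ be inner, and let $B$ be the set of rows of $A_*$ that have no cell of $Z$ in the columns of $D_j$. We claim that $|B|<|A_*|/2$.

Suppose not. Then $|B|\ge n/10$, so $B$ is big. In the block matrix $Y_j$, whose column parts are all thick, move the rows of $A_*\setminus B$ to $E$. By Lemma~\ref{lem:absorb} and Corollary~\ref{cor:move}(i), the resulting matrix $Y$ is accepted.

Outside the columns of $D_j$, the matrix $Y$ is contained in $X_t^-$. In a column of $D_j$, the ones of $Y$ lie in $B$ and in the rows of the blocks that precede the anchor. Those blocks are negative, so $X_t^-$ also has ones in their rows in the columns of $D_j$. Thus
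\[
Y\subseteq X_t^-\cup(B\times D_j).
\]
The right-hand side is disjoint from $Z$, which contradicts Lemma~\ref{lem:basic}(a) and proves the claim.

Hence $Z$ has more than $|A_*|/2\ge n/10$ cells in the columns of $D_j$, for every inner $j$. The sets $D_j$ are disjoint, so there are at most $10K/n=10\eps\sqrt m$ inner indices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

We first show that the chain has $k$ consecutive ordinary blocks of the same sign. Suppose that it does not. Then the first $k$ blocks are not all negative, so one of them is the anchor. The last $k$ blocks are then ordinary, and one of them must be negative. Every index $j$ with $k<j\le t-k$ is therefore inner. The number of these indices is
\[
t-2k\ \ge\ \frac{\sqrt m}{100}-\frac{\sqrt m}{500}-3\ >\ 10\eps\sqrt m,
\]
contradicting Lemma~\ref{lem:charge}.

So let the blocks $j+1,\dots,j+k$ be ordinary and have sign $\sigma$. Since $f_{j+k}^\sigma$ accepts the full matrix, $f_j^\sigma$ accepts
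\[
(A_{j+1}\times D_{j+1})\cup\dots\cup(A_{j+k}\times D_{j+k})\cup(U_{j+k}\times V_{j+k}).
\]
Let $P$ be a minterm of $f_j^\sigma$ contained in this matrix. If $P$ had no cell in one of the $k$ blocks, then it would have $a$ zero rows and $b$ zero columns. Lemma~\ref{lem:few} rules this out for both signs. Hence $P$ is a $(k,a)$-diagonal minterm of $f_j^\sigma$, which is a restriction of $f^\sigma$. \qed

\section{Lower Bound for Properties with a Diagonal Minterm}\label{sec:query}

A diagonal minterm may have very few cells, so its size alone gives no useful bound. We count instead the zeros that an algorithm reads while it searches for these cells.

\begin{lemma}\label{lem:swap}
If a property $g$ has a $(k,a)$-diagonal minterm, then $\RQ(g)\ge\frac a6\binom k2$.
\end{lemma}

\begin{proof}
Let $P$ be the minterm, and let $A_i$ and $D_i$ be as in Definition~\ref{def:diag}. Take an optimal algorithm for $g$, and make it apply a uniformly random permutation to the rows before it starts. This changes neither its cost nor its error bound, and makes its distribution over decision trees invariant under row permutations. Write $N(u)$ for the set of columns in which row $u$ of $P$ has a one.

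\mypar{Swapping two rows.}
Let $u$ and $v$ be rows with $N(u)\ne\emptyset$ and $N(u)\cap N(v)=\emptyset$. Let $P'$ be $P$ with these two rows swapped. The two matrices differ exactly on $S_0\cup S_1$, where
\[
S_0=S_0(u,v)=(\{v\}\times N(u))\cup(\{u\}\times N(v)),\qquad
S_1=(\{u\}\times N(u))\cup(\{v\}\times N(v)).
\]
For $z\in\{0,1\}$, let $p_z$ be the probability that the run on $P$ queries $S_0\cup S_1$ and its first such query lies in $S_z$. Since $S_1$ contains a cell of $P$, Lemma~\ref{lem:basic}(b) gives $p_0+p_1\ge1/3$.

With the same random choices, the runs on $P$ and on $P'$ make the same queries up to and including the first query in $S_0\cup S_1$. So $p_1$ is also the probability that the first such query on $P'$ lies in $S_1$. The transposition of $u$ and $v$ maps $P'$ to $P$ and $S_1$ to $S_0$, and it preserves the distribution of the algorithm. Hence $p_1=p_0$. It follows that the run on $P$ queries $S_0(u,v)$ with probability at least $1/6$.

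\mypar{Summing over pairs of blocks.}
Fix two distinct indices $i$ and $j$, named so that $A_i$ has at least as many nonzero rows as $A_j$. Assign to every $v\in A_j$ a nonzero row $u(v)\in A_i$, so that distinct nonzero rows $v$ receive distinct rows $u(v)$. The $a$ sets $S_0(u(v),v)$ are then pairwise disjoint, and they lie in
\[
(A_j\times D_i)\cup(A_i\times D_j).
\]
So the run on $P$ makes at least $a/6$ queries in this region in expectation. The regions of different pairs $\{i,j\}$ are disjoint, and summing over the $\binom k2$ pairs proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K$, $a$ and $k$ be as in Section~\ref{sec:structure}. If $f$ is not $K$-light, then parts (b) and (d) of Lemma~\ref{lem:basic} give $\RQ(f)\ge K/3\ge10^{-8}n\sqrt m$.

Otherwise, Theorem~\ref{thm:structure} gives $k\ge2$ and a restriction $g$ of $f$ or $f^*$ with a $(k,a)$-diagonal minterm. By Lemma~\ref{lem:basic}(d) and Lemma~\ref{lem:swap},
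\[
\RQ(f)\ \ge\ \RQ(g)\ \ge\ \frac{ak^2}{24}\ \ge\ \frac1{24}\cdot\frac n{\sqrt m}\cdot\frac m{10^6}\ \ge\ 10^{-8}\,n\sqrt m .
\]
This completes the proof. \qed

\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) If $P\cap Z=\emptyset$, then $P\subseteq\overline Z$, and so $f(P)\le f(\overline Z)=0$.

(b) Let $e\in P$. With the same random choices, the runs on $P$ and on $P\setminus\{e\}$ give the same output unless $e$ is queried. Their acceptance probabilities differ by at least $1/3$, so $e$ is queried with probability at least $1/3$. Summing over $e\in P$ gives the second claim.

(c) Let $h$ be the least number such that $f$ accepts the matrix consisting of $h$ full rows. A minterm contained in this matrix meets all $h$ rows, since otherwise $h-1$ rows would suffice. The corresponding number for $f^*$ is $n-h+1$, and one of these two numbers exceeds $n/2$.

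(d) To compute $f^*$, run the algorithm for $f$ and complement every answer and the output. To compute $g$, run the algorithm for $f$ and answer the queries to fixed cells from the background.

For the last claim, it suffices by duality to take $\sigma=+$. Let $P$ be a minterm of $g$. The union of $P$ and the background is accepted by $f$, so it contains a minterm $M$ of $f$. The free part of $M$ is accepted by $g$ and is contained in $P$. By minimality it equals $P$, and hence $P\subseteq M$.
\end{proof}

\end{document}
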